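\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}
\newcommand{\rb}{{\mathrm b}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\Var}{{\rm Var\,}}
\newcommand{\osc}{{\rm osc}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Proof of the Local Brownian Behavior\\ of Airy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pimentel proved that if the exit point of exponential last-passage percolation is localized on the scale $n^{2/3}$, then the rescaled spatial increments are tight, and their limit points are continuous and locally Brownian. We give a short proof that quotes no result about last-passage percolation. The cube-root fluctuation theory behind earlier coupling proofs is replaced by one observation about a single stationary model: the passage time over paths that start along one axis is independent of the weights on the other axis.
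\end{abstract}

\section{Introduction and Main Results}
An interface in the KPZ universality class remembers its initial shape, and different shapes lead to different Airy processes. On short distances this memory is lost and all these processes look like Brownian motion. For exponential last-passage percolation (LPP), Pimentel \cite[Theorem 1]{Pi} proved this for every initial profile with a localized exit point. The purpose of this article is to give a simpler proof of that theorem (Theorem \ref{main} below).
\medskip

The method of \cite{Pi} comes from Cator and Pimentel \cite{CaPi}. It traps the increments of the profile between those of two stationary models, which are random walks, and we keep this plan. The difficulty is to show that drifts of order $n^{-1/3}$ are enough for the trap to hold. In \cite{Pi} this is deduced from the exit-point theorem of Bal\'azs, Cator and Sepp\"al\"ainen \cite[Theorem 2.2]{BaCaSe}. The proof of that theorem, modelled on Cator and Groeneboom \cite{CaGr}, combines an exact variance formula, a coupling of different densities and a bootstrap. The shortest substitute we know is due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EmJaSe1,EmJaSe2}. They use a two-parameter family of non-stationary boundary conditions, prove an identity of Rains \cite{Ra} for it by a change of measure, and compare members of the family to control the first step of the stationary geodesic.
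\medskip

Other approaches to local Brownian behavior rely on determinantal formulas \cite{MaQuRe}, on the Airy line ensemble or the directed landscape \cite{CoHa,Pi2,SaVi}, or on exit-point bounds together with a queueing coupling of several densities \cite{BaBuSe}. Several of them reach stronger conclusions, from much heavier inputs.
\medskip

Our contribution is the proof of Lemma \ref{firststep}, which controls the first step without leaving one stationary model. Let $S$ and $W$ be the total weights on the south and west sides of a rectangle, and let $V$ be the passage time across it over paths that start vertically. Then $V$ is independent of $S$, while $V-S$ is at most the increment along the east side, which has the law of $W$. Hence
$$\E e^{tV}\leq \frac{\E e^{tW}}{\E e^{-tS}}\,,\qquad t>0\,.$$
This inequality, its mirror image and Markov's inequality show that the geodesic starts along the side with the larger variance, once the two variances differ by much more than $n^{2/3}$. We need no variance formula, no Rains identity, no change of measure, no comparison between boundary parameters and no limit shape. The resulting tail bound is weaker than those of \cite{BaCaSe,EmJaSe2}, but the theorem only requires that it tend to zero.
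\medskip

Two smaller changes shorten the rest. We put the corner of the stationary model at the edge of the localization window, so that only its first step matters, and stationary profiles on the anti-diagonal and their exit points never appear. We also run the comparison once, on an arbitrary spatial scale, which removes the second tightness argument of \cite{Pi}. The only results we quote in the proof are Donsker's theorem and standard facts on weak convergence \cite{Bi}.

\subsection{The LPP model and its local fluctuations}
We follow the notation of \cite{Pi}. Write $\Exp(a)$ for the exponential law of rate $a$, and let $\{\omega_{i,j}:i+j>0\}$ be independent $\Exp(1)$ weights. For $\xx\leq\yy$ (coordinatewise), $L(\xx,\yy)$ is the largest total weight of a path from $\xx$ to $\yy$ with steps $\ee_1=(1,0)$ and $\ee_2=(0,1)$, the weight at $\xx$ being omitted. A maximizing path is called a geodesic. Put
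$$[x]_n:=(n+\lfloor x\rfloor,n-\lfloor x\rfloor)\quad\mbox{and}\quad L_j[x]_n:=L\big((j,-j),[x]_n\big)\,.$$
A profile is a function $\rb:\ZZ\to\R\cup\{-\infty\}$, possibly random, with $\rb(0)=0$. For $k\in\ZZ$ let
$$L^\rb[k]_n:=\max_{j\,:\,|j-k|\leq n}\left\{\rb(j)+L_j[k]_n\right\}\,,$$
and let the exit point $Z^\rb[k]_n$ be the largest maximizer. Given $C>0$, the rescaled increment process is
$$\Delta^\rb_n(u):=\frac{L^\rb[un^{2/3}]_n-L^\rb[0]_n}{2^{3/2}n^{1/3}}\,,\qquad u\in[0,C]\,,\quad n\geq C^3\,.$$
Throughout, $B$ is a standard Brownian motion and $D[0,C]$ is the space of cadlag functions with the Skorohod topology.

\begin{ass}\label{exitcontrol}
For every $C\geq 0$,
$$R_C(r):=\limsup_{n\to\infty}\P\left(|Z^\rb[Cn^{2/3}]_n|\geq rn^{2/3}\right)\longrightarrow 0\quad\mbox{as }r\to\infty\,.$$
\end{ass}

\begin{thm}[Pimentel \cite{Pi}]\label{main}
Suppose that Assumption \ref{exitcontrol} holds. For every $C>0$ the sequence $(\Delta^\rb_n)$ is relatively compact in law in $D[0,C]$. Every limit point $\Delta^\rb$ is almost surely continuous, and
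\begin{equation}\label{loconv}
\lim_{\epsilon\downarrow 0}\epsilon^{-1/2}\Delta^\rb(\epsilon\,\cdot)\stackrel{dist.}{=}B(\cdot)
\end{equation}
for the topology of uniform convergence on compact subsets of $[0,\infty)$.
\end{thm}

We derive it from a statement in which $n^{2/3}$ is replaced by a general scale $N$. Set
$$\Delta^\rb_{n,N}(u):=\frac{L^\rb[uN]_n-L^\rb[0]_n}{\sqrt{8N}}\,.$$

\begin{thm}\label{scales}
Suppose that Assumption \ref{exitcontrol} holds. Let $C>0$, and let $N=N_n\in(0,n^{2/3}]$ tend to infinity. Then $(\Delta^\rb_{n,N})$ is tight in $D[0,C]$ and its limit points are almost surely continuous. If $N/n^{2/3}\to 0$, it converges in law to $B$.
\end{thm}

\begin{rem}
The case $N=n^\gamma$, $0<\gamma<2/3$, is the sub-KPZ limit stated in \cite[Remark 1]{Pi}; see also \cite{CaPi}.
\end{rem}

\subsection{Examples}
For the narrow wedge, $\rb(j)=-\infty$ for all $j\neq0$, the exit point is $0$ and there is nothing to check. In this case the limit of $2^{1/6}\Delta_n^\rb(2^{2/3}u)$ is $A_2(u)-A_2(0)-u^2$, where $A_2$ is the Airy$_2$ process (see \cite[Section 1.2]{Pi}). So \eqref{loconv} says that $\epsilon^{-1/2}(A_2(\epsilon\,\cdot)-A_2(0))$ converges to $\sqrt2B$. For the flat and mixed profiles, Assumption \ref{exitcontrol} is verified in \cite[Theorem 2]{Pi}. That verification and the Airy sheet theorem of \cite{Pi} are separate results, which we neither use nor reprove.

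\section{First Steps and Local Comparison}
Fix integers $n\geq1$ and $m$ with $n^{2/3}\leq m\leq n/6$, so that $n^{1/3}\geq 6$. Set
$$\cc:=(m,-m)\quad\mbox{and}\quad\rho:=\frac12+\frac mn\in\left(\frac12,\frac23\right]\,.$$
In the quadrant with corner $\cc$, divide the weights on the horizontal axis $\{\cc+i\ee_1:i\geq 1\}$ by $1-\rho$, and those on the vertical axis $\{\cc+i\ee_2:i\geq1\}$ by $\rho$. Let $G(\xx)$ be the last-passage time from $\cc$ to $\xx$ for the modified weights. This is the stationary model of \cite{BaCaSe}. Off the axes,
$$G(\xx)=\max\{H(\xx),V(\xx)\}\,,$$
where $H$ is the maximum over paths with first step $\ee_1$, and $V$ is the maximum over paths with first step $\ee_2$.

The first two lemmas are classical: they are the Burke property \cite[Lemma 4.2]{BaCaSe} and the path crossing inequality that underlies \cite{CaPi,Pi}. We include their usual proofs.

\begin{lem}\label{burke}
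Attach to each edge $\{\xx-\ee_i,\xx\}$ of the quadrant the increment $G(\xx)-G(\xx-\ee_i)$. Along any down-right path these increments are independent, with law $\Exp(1-\rho)$ on horizontal edges and $\Exp(\rho)$ on vertical edges.
\end{lem}

\noindent{\bf Proof\,\,} The claim is true for the path formed by the two axes. Suppose it is true for a path containing the south and west edges of a unit square, with increments $I$ and $J$. If $\omega$ is the weight at the north-east vertex, the north and east edges carry $\omega+(I-J)^+$ and $\omega+(J-I)^+$. The same expressions with $\min\{I,J\}$ in place of $\omega$ give back $I$ and $J$. Each of $\omega$ and $\min\{I,J\}$ is $\Exp(1)$ and independent of the family formed by $I-J$ and the other increments on the path. So the claim survives moving the path across the square. Every finite down-right path is part of one obtained by finitely many such moves.
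\hfill$\Box$

\begin{lem}\label{crossing}
For arbitrary weights, if $\pp=(p_1,p_2)$ and $\qq=(q_1,q_2)$ satisfy $p_1\leq q_1$ and $p_2\geq q_2$, then $L(\qq,[k]_n)-L(\pp,[k]_n)$ is nondecreasing in $k$ on the range where $[k]_n\geq\pp,\qq$.
\end{lem}

\noindent{\bf Proof\,\,} For $k\leq l$, a geodesic from $\pp$ to $[l]_n$ and a geodesic from $\qq$ to $[k]_n$ share a vertex. Exchanging their remaining parts at that vertex gives
$$L(\pp,[l]_n)+L(\qq,[k]_n)\leq L(\pp,[k]_n)+L(\qq,[l]_n)\,.$$
\hfill$\Box$
\medskip

We come to the key estimate.

\begin{lem}\label{firststep}
There is an absolute constant $c$ such that
$$\P\big(V[-m]_n\geq H[-m]_n\big)\leq c\,\frac{n^{1/3}}{\sqrt m}\,.$$
\end{lem}

\noindent{\bf Proof\,\,} Write $G,H,V$ for the values at $[-m]_n$. The rectangle with corners $\cc$ and $[-m]_n$ has width $n-2m=2n(1-\rho)$ and height $n+2m=2n\rho$. Let $S$ and $W$ be the sums of the modified weights on its south and west sides. Then $\E S=\E W=2n$ and
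$$\sigma^2:=\Var S-\Var W=\frac{2n}{1-\rho}-\frac{2n}{\rho}=\frac{4m}{\rho(1-\rho)}\geq 16m\,.$$
By Lemma \ref{burke}, applied to the east and north sides, $G-S$ has the law of $W$ and $G-W$ has the law of $S$. In particular $\E G=4n$.

A path that starts vertically collects no weight from the south side, so $V$ is independent of $S$. Likewise $H$ is independent of $W$. Since $V,H\leq G$, for $t>0$ we get
\begin{equation}\label{key}
\E e^{tV}\,\E e^{-tS}\leq\E e^{t(G-S)}=\E e^{tW}\,,\qquad \E e^{tH}\,\E e^{-tW}\leq\E e^{t(G-W)}=\E e^{tS}\,.
\end{equation}
The sums $S$ and $W$ have $2n$ terms in all, each an exponential variable $\xi$ with some mean $a\leq3$. For $|t|\leq n^{-1/3}$ we have $|at|\leq 1/2$, so $\log\E e^{t\xi}=-\log(1-at)$ differs from $at+a^2t^2/2$ by at most $|at|^3\leq 27/n$. With $\kappa:=e^{54}$, \eqref{key} therefore gives
\begin{equation}\label{mgf}
\E e^{t(V-4n)}\leq\kappa\, e^{-\sigma^2t^2/2}\,,\qquad\E e^{t(H-4n)}\leq\kappa\, e^{\sigma^2t^2/2}\,,\qquad 0<t\leq n^{-1/3}\,.
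\end{equation}

First take $t=1/\sigma\leq n^{-1/3}$. Using $|y|\leq e^y-y$, $\E G=4n$ and $G=\max\{H,V\}$,
$$\frac{\E|G-4n|}{\sigma}\leq\E e^{(G-4n)/\sigma}\leq\kappa\left(e^{-1/2}+e^{1/2}\right)\leq 3\kappa\,.$$
Next take $t=n^{-1/3}$ and put $\lambda:=\sigma t\geq 4\sqrt m/n^{1/3}\geq4$. On the event $\{V\geq H\}$ we have $G=V$. By Markov's inequality, the last display and the first bound in \eqref{mgf},
\begin{align*}
\P(V\geq H)&\leq\P\left(G-4n\leq-\frac{\lambda\sigma}{4}\right)+\P\left(V-4n>-\frac{\lambda\sigma}{4}\right)\\
&\leq\frac{12\kappa}{\lambda}+\kappa\, e^{\lambda^2/4-\lambda^2/2}\;\leq\;\frac{13\kappa}{\lambda}\,.
\end{align*}
\hfill$\Box$

\begin{rem}
The splitting of $G$ into $H$ and $V$ is standard, and the bounds \eqref{key} can also be read off from Rains' identity; see \cite{EmJaSe1,EmGeOr} for that circle of ideas. What we have not found in the literature is that they follow from independence, and that together with the value of $\E G$ they already decide the first step.
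\end{rem}

Let $X(\rho):=\xi/(1-\rho)-\xi'/\rho$, where $\xi,\xi'$ are independent $\Exp(1)$ variables. Its mean is
\begin{equation}\label{drift}
\mu=\frac{2\rho-1}{\rho(1-\rho)}\in\left(0,\frac{9m}{n}\right]\,.
\end{equation}

\begin{coro}\label{sandwich}
There are random walks $T^+$ and $T^-$, indexed by $\{0,\dots,m\}$, started at $0$ and with i.i.d.\ steps distributed as $X(\rho)$ and $-X(\rho)$ respectively, such that the following holds outside an event of probability at most $2c\,n^{1/3}/\sqrt m$. If $\rb$ is a profile and $K\in\{0,\dots,m\}$, with $|Z^\rb[0]_n|<m$ and $|Z^\rb[K]_n|<m$, then
$$T^-(l)-T^-(k)\leq L^\rb[l]_n-L^\rb[k]_n\leq T^+(l)-T^+(k)\quad\mbox{for }0\leq k\leq l\leq K\,.$$
\end{coro}

\noindent{\bf Proof\,\,} Let $T^+(k):=G[k]_n-G[0]_n$, which has the required law by Lemma \ref{burke}. Up to terms that do not depend on the endpoint, $H$ and $V$ are last-passage times from $\cc+\ee_1$ and $\cc+\ee_2$. So $H[k]_n-V[k]_n$ is nondecreasing in $k\in[-m,m]$ by Lemma \ref{crossing}. Outside the event of Lemma \ref{firststep}, it follows that $G[k]_n=H[k]_n$ on this whole range.

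Now apply Lemma \ref{crossing} to the environment in which only the horizontal axis is modified. It produces the same $H$, and the same $L_j$ for $|j|<m$, because paths from $(j,-j)$ stay above that axis. Hence, outside the same event,
\begin{equation}\label{mono}
L_j[k]_n-G[k]_n\ \mbox{ is nonincreasing in $k\in[-m,m]$, for all $|j|<m$}\,.
\end{equation}
Let $\tilde G$ be built like $G$ from the transposed weights $\omega_{j,i}$, and put $T^-(k):=\tilde G[-k]_n-\tilde G[0]_n$. Transposition turns $L_j[k]_n$ into $L_{-j}[-k]_n$. So \eqref{mono} shows that, outside a second event of the same probability, $L_j[k]_n-T^-(k)$ is nondecreasing in $k\in[0,m]$ for all $|j|<m$.

Finally, $Z^\rb[k]_n$ is nondecreasing in $k\in[0,m]$. Indeed, suppose that $k<l$ and $j:=Z^\rb[l]_n<j':=Z^\rb[k]_n$. Then $l-n\leq j<j'\leq k+n$, so both indices are admissible for both endpoints. Since $j'$ does at least as well as $j$ at $k$, by Lemma \ref{crossing} it also does at $l$, contradicting the definition of $j$. Under our hypothesis we thus have
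$$L^\rb[k]_n-T^\pm(k)=\max_{|j|<m}\left\{\rb(j)+L_j[k]_n-T^\pm(k)\right\}\quad\mbox{for }0\leq k\leq K\,.$$
A maximum of nonincreasing functions is nonincreasing, and likewise for nondecreasing ones. This gives both inequalities.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{scales}.\,} Fix $r\geq\max\{1,C\}$. For large $n$, apply Corollary \ref{sandwich} with $m=\lceil rn^{2/3}\rceil$ and $K=\lfloor Cn^{2/3}\rfloor$. Write $X_n:=\Delta^\rb_{n,N}$ and $B^\pm_n(u):=T^\pm(\lfloor uN\rfloor)/\sqrt{8N}$. Then
\begin{equation}\label{trap}
B_n^-(v)-B_n^-(u)\leq X_n(v)-X_n(u)\leq B_n^+(v)-B_n^+(u)\quad\mbox{for }0\leq u\leq v\leq C\,,
\end{equation}
outside an event $F_n$ with
$$\limsup_{n\to\infty}\P(F_n)\leq p(r):=\frac{2c}{\sqrt r}+R_0(r)+R_C(r)\,.$$
By Assumption \ref{exitcontrol}, $p(r)\to0$ as $r\to\infty$.

Since $\rho\to1/2$ and $\Var X(1/2)=8$, Donsker's theorem (for the partial sums of the $\xi$'s and of the $\xi'$'s) shows that each of $B_n^\pm-\E B_n^\pm$ converges in law to $B$. Moreover $\E B^\pm_n(u)=\pm d_nu+o(1)$ uniformly in $u$, where by \eqref{drift}
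$$d_n:=\mu\sqrt{N/8}=O\Big(r\sqrt{N/n^{2/3}}\Big)$$
is bounded. Let $\osc(f,\delta):=\sup\{|f(v)-f(u)|:u,v\in[0,C],\,|v-u|\leq\delta\}$. It follows that $\lim_{\delta\downarrow0}\limsup_n\P(\osc(B_n^\pm,\delta)>\eta)=0$ for each $\eta>0$, and then \eqref{trap} gives
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\P\big(\osc(X_n,\delta)>\eta\big)\leq p(r)\,.$$
The left side does not depend on $r$, so it is zero. Together with $X_n(0)=0$, this is the criterion of \cite[Theorem 15.5]{Bi} for tightness in $D[0,C]$ with continuous limit points.

If $N/n^{2/3}\to0$, then $d_n\to0$ and each of $B_n^\pm$ converges in law to $B$. Take finitely many $u_i\in(0,C]$ and $x_i\in\R$. By \eqref{trap} with $u=0$,
\begin{align*}
\P\big(B_n^+(u_i)\leq x_i\ \forall i\big)-\P(F_n)&\leq\P\big(X_n(u_i)\leq x_i\ \forall i\big)\\
&\leq\P\big(B_n^-(u_i)\leq x_i\ \forall i\big)+\P(F_n)\,.
\end{align*}
Letting $n\to\infty$ and then $r\to\infty$ shows that the finite-dimensional distributions of $X_n$ converge to those of $B$. By tightness, $X_n$ converges in law to $B$.
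\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{main}.\,} Relative compactness and continuity are the case $N=n^{2/3}$ of Theorem \ref{scales}. For \eqref{loconv}, note that
$$\epsilon^{-1/2}\Delta_n^\rb(\epsilon\,\cdot)=\Delta^\rb_{n,\epsilon n^{2/3}}(\cdot)\,.$$
Let $\Delta_n^\rb$ converge in law to $\Delta^\rb$ along a subsequence. Fix $A>0$ and a sequence $\epsilon_i\downarrow0$ with $\epsilon_i\leq\min\{1,C/A\}$. Since $\Delta^\rb$ is continuous, for each $i$ the process $\Delta^\rb_{n,\epsilon_in^{2/3}}$ converges in law in $D[0,A]$ to $\epsilon_i^{-1/2}\Delta^\rb(\epsilon_i\,\cdot)$ along that subsequence. Choose $n_1<n_2<\cdots$ so that $N_{n_i}:=\epsilon_in_i^{2/3}\geq i$, and so that the laws of $\Delta^\rb_{n_i,N_{n_i}}$ and $\epsilon_i^{-1/2}\Delta^\rb(\epsilon_i\,\cdot)$ are within $1/i$ in the Prohorov metric.

By Theorem \ref{scales} on $[0,A]$ (with $N_n=n^{1/3}$ for the remaining $n$), the first of these laws converges to that of $B$, and hence so does the second. The processes $\epsilon_i^{-1/2}\Delta^\rb(\epsilon_i\,\cdot)$ and $B$ are continuous, so this convergence also holds for the uniform topology on $[0,A]$. As $A$ and $(\epsilon_i)$ were arbitrary, \eqref{loconv} follows.
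\hfill$\Box$

\end{document}
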